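\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On pion rescattering and the size of the $\Delta\to N\gamma$ background at MiniBooNE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photons from $\Delta$ resonances re-formed by pion rescattering are summed to all orders in a class of semiclassical cascades. Sharp bounds on the photon to $\pi^0$ ratio are derived. The upper bound holds for any strength of absorption and any energy loss. With inputs from pion and photon scattering on carbon, the $\Delta\to N\gamma$ background at MiniBooNE is at most about $2.1$ times the collaboration's estimate, and $1.2-1.7$ times for a benchmark pion spectrum. The excess would require a factor $3.18$.
\end{abstract}

\maketitle

\section{Introduction}

MiniBooNE observes $560.6\pm119.6$ excess electron-like events in neutrino mode~\cite{MB}. The detector cannot tell a photon from an electron, and the excess is reproduced if the neutral current $\Delta\to N\gamma$ background is multiplied by $x=3.18$. A first MicroBooNE search on argon found $x<2.3$ at 90\% CL~\cite{uB1}, but the 90\% interval of the updated search includes $3.18$~\cite{uB2}.

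MiniBooNE normalizes this background to its observed $\pi^0$ rate, dividing the carbon contribution by a pion survival probability $S=0.625$. Hill~\cite{Hill} added nonresonant and coherent processes and found that the data favored doubling the $\Delta$ term. Photons from pion rescattering were left out. Later calculations with medium effects~\cite{ZS,WAN}, which also treat only the first $\Delta$, agree with MiniBooNE. However, a transport simulation gave a nuclear enhancement near $2.4$ in place of $1/S=1.6$~\cite{Leitner}. Ioannisian~\cite{Io} and Giunti, Ioannisian and Ranucci~\cite{GIR} argued that stronger absorption makes it $A^{1/3}=2.3$, which lowers the significance of the excess. Event generators are compared in \cite{BK}. Each of these results depends on a particular treatment of absorption, and none limits how large the enhancement can be.

This note derives such a limit. The enhancement is shown to be governed by the transparency of the nucleus and not by $S$. It is bounded, to all orders in rescattering, in terms of the total $\pi N$ cross section and the nuclear profile. The bounds are exact for the cascades defined below; they are not theorems of QCD. All numbers follow from the displayed formulas, without simulation.

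\section{Single photons from pion rescattering}

Only $\Delta^+$ and $\Delta^0$ can decay to $N\gamma$, and only they can decay to $N\pi^0$. While either is present, photons and neutral pions are emitted at rates $\Gamma_\gamma$ and $\Gamma_{\pi^0}$. Let $b$ be the ratio of these rates, each integrated over time and averaged over events. Then $N_\gamma=bN_{\rm em}$, where $N_{\rm em}$ counts all $\pi^0$ \emph{emissions}, including those that go on to form another $\Delta$. If $N_{\rm esc}$ neutral pions leave the nucleus,
\begin{equation}
\frac{N_\gamma}{N_{\rm esc}}=b\,F\,,\qquad F\equiv\frac{N_{\rm em}}{N_{\rm esc}}\,.
\label{count}
\end{equation}
Thus $1/F$ is the probability that an emitted $\pi^0$ leaves with no further interaction. The usual replacement $F\to1/S$ assigns one emission to each primary $\Delta$. Equation~(\ref{count}) is the analog of the opacity correction to branching ratios of atomic lines~\cite{Jordan}.

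Consider any cascade with the following properties.
\begin{enumerate}
\item[(i)] The nucleus is spherical with $N=Z$, and its density $\rho(r)$ is nonincreasing. Primary $\Delta^{+,0}$ are produced in proportion to $\rho$. A pion of energy $\omega$ moves in a straight line and forms a $\Delta$ with probability $\sigma(\omega)\rho$ per unit length, where $\sigma\le\sigma_*$.
\item[(ii)] Each $\Delta$ stays where it is formed. It emits a pion with probability $c$ and is otherwise absorbed. The function $c$ may depend in any way on the energies. It is nondecreasing in $r$, so that absorption is not weaker at higher density.
\item[(iii)] Emission is isotropic. The pion energies $\omega_1\ge\omega_2\ge\dots$ form an arbitrary random sequence, independent of positions and directions. Charges follow from isospin $3/2$.
\end{enumerate}
A $\pi^0$ is re-emitted as a $\pi^0$ with probability $2/3$, and a $\pi^\pm$ with probability $1/6$, as in the charge exchange model of Adler, Nussinov and Paschos~\cite{ANP}. The neutral fraction at the $n$th emission is therefore
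\begin{equation}
a_n=\tfrac13\left(1+2^{1-n}\right).
\end{equation}

Write $\av{f}=\int\rho f/\int\rho$ and $\av{f,g}=\av{fg}$. One flight is described by
\begin{equation}
(K_\sigma f)(\mathbf r)=\int d^3r'\,
\frac{\sigma\rho(r')\,e^{-\sigma X(\mathbf r,\mathbf r')}}{4\pi|\mathbf r-\mathbf r'|^2}\,f(\mathbf r')\,,
\end{equation}
where $X$ is the integral of $\rho$ between the two points. As in the theory of radiation trapping~\cite{Holstein}, $K_\sigma$ is symmetric with respect to $\av{\cdot,\cdot}$. The transparency is $T_\sigma=1-K_\sigma1$. For $K_*=K_{\sigma_*}$ define $\mu_n=\av{K_*^n1}$ and
\begin{gather}
\mathcal N=\sum_{n\ge0}\mu_n\,,\qquad
\mathcal N'=\sum_{n\ge0}2^{-n}\mu_n\,,\nonumber\\
F_+=\frac{\sum_{n\ge1} a_n\mu_{n-1}}{\sum_{n\ge1} a_n(\mu_{n-1}-\mu_n)}
=\frac{\mathcal N+\mathcal N'}{3-\mathcal N'}\,.
\label{Fplus}
\end{gather}
Let $\tau=2\sigma\int_0^\infty\rho\,dr$ be the optical diameter, $\tau_*$ its value at $\sigma_*$, and $P(\tau)=1-(1-e^{-\tau})/\tau$. Set
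\begin{equation}
\beta=\max\left\{\frac{1-e^{-\tau/2}}{1-e^{-\tau_*/2}}\,,\;\frac{P(\tau)}{P(\tau_*)}\right\}\le1\,,
\label{beta}
\end{equation}
and let $\beta(\omega)$ be its value for the largest $\sigma(\omega')$ with $\omega'\le\omega$. A bar will denote an average over the spectrum of \emph{escaping} $\pi^0$.

The main result is that every cascade satisfying (i)--(iii) obeys
\begin{equation}
F\le\overline{Y}\le F_+\,,\qquad
Y(\omega)=\frac{1}{1-\lambda\beta(\omega)}\,,
\label{upper}
\end{equation}
where $\lambda=1-1/F_+$. Equality holds for $c=1$ and $\sigma=\sigma_*$. The bound remains true if $F_+$ is replaced by any larger number. If $c$ does not depend on $r$, then also
\begin{equation}
F\ge\overline{1/\av{T_\sigma}}\,,
\label{lower}
\end{equation}
with equality when every secondary $\Delta$ is absorbed.

These quantities can be put in closed form. Let $\ell$ be the optical length of the chord through a random nucleon in a random direction. Then $\av{T_\sigma}=\av{(1-e^{-\ell})/\ell}$, which is the standard chord formula~\cite{CHP}. At $\sigma=\sigma_*$ it gives $1-\mu_1$, and
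\begin{equation}
\mathcal N\le1+\frac{\av{\ell}}2+\frac{\av{\ell^2}}{12}\,,\quad
\mathcal N'\le1+\frac{\mu_1(\mathcal N-1)}{\mu_1+\mathcal N-1}\,.
\label{closed}
\end{equation}

If energy loss is neglected, as in \cite{ANP}, the upper bound applies at each energy with $\sigma_*=\sigma(\omega)$. If in addition $c$ is independent of $r$, both closed-form bounds also hold for the $p$-wave angular distribution $1+3\cos^2\theta$. In that case $F$ is nondecreasing in $c$: at fixed total cross section, stronger absorption \emph{lowers} the photon to $\pi^0$ ratio.

\section{Derivation of the bounds}

Let $\mathcal D$ be the set of bounded, nonnegative, nonincreasing functions of $r$. Each is a positive superposition of indicator functions $1_R$ of centered balls, with $R=\infty$ allowed. Two properties of $K_\sigma$ are needed.

\emph{First, $K_\sigma$ maps $\mathcal D$ into itself.} It suffices to take $f=1_R$. For $r<R$, pair opposite directions along a line making a fixed angle $\theta\le\pi/2$ with $\mathbf r$. Let $X_+\le X_-$ be the integrals of $\rho$ out to the sphere $R$ in these two directions. Then $1-K_\sigma f$ is the average of $(e^{-\sigma X_+}+e^{-\sigma X_-})/2$. Regarded as a function of $X_+$ and $X_++X_-$, this expression is nonincreasing in each. Both variables are nonincreasing in $r$, because $\rho$ is. Hence $K_\sigma f$ is nonincreasing. For $r>R$,
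\begin{equation}
K_\sigma f=\int_0^R\frac{z\,dz\;e^{-\sigma X_{\rm out}}}{2r\sqrt{r^2-z^2}}
\left(1-e^{-\sigma X_{\rm in}}\right).
\end{equation}
Here $z$ is the impact parameter, $X_{\rm in}(z)$ is the column across the ball, and $X_{\rm out}(z,r)$ is the column from $\mathbf r$ to the ball. The integrand decreases with $r$, and the two expressions agree at $r=R$.

\emph{Second, for $f,g\in\mathcal D$ and $\sigma\le\sigma_*$,}
\begin{equation}
\av{g,K_\sigma f}\le\beta\,\av{g,K_*f}\,.
\label{compare}
\end{equation}
Again take two balls. By symmetry of $K_\sigma$ the flight may be started in the smaller one. The left side then measures the probability of a collision before leaving the larger one. On any line, let $u$ be the optical depth at $\sigma_*$ from the starting point to the exit. It is uniformly distributed on an interval $[h-y,h+y]$ with $0\le y\le h\le H\equiv\tau_*/2$. With $t=\sigma/\sigma_*<1$, it is enough to show that
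\begin{equation}
\psi(u)=\beta(1-e^{-u})-(1-e^{-tu})
\end{equation}
has a nonnegative integral over every such interval.

The ratio $(1-e^{-tu})/(1-e^{-u})$ increases, so $\psi$ changes sign at most once, from positive to negative. A negative integral would therefore stay negative if the upper limit were raised to $2H-(h-y)$. So only $h=H$ need be considered. The integral $I(y)$ then has $I(0)=0$ and
\begin{equation}
\tfrac12I'(y)=\beta-1+e^{-tH}\cosh ty-\beta e^{-H}\cosh y\,.
\end{equation}
The constant term is $\psi(H)$, which is nonnegative by the first entry in (\ref{beta}). The coefficient of $y^{2k}$, $k\ge1$, has the sign of $e^{-tH}t^{2k}-\beta e^{-H}$, which decreases with $k$. The Taylor coefficients of $I$ thus change sign at most once, from positive to negative, and $I(y)/y^j$ is nonincreasing for some $j$. The second entry in (\ref{beta}) gives $I(H)\ge0$. Hence $I\ge0$ on $[0,H]$, proving (\ref{compare}).

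Now fix the sequence of energies; the final inequalities can be averaged over it. Let $K_n,T_n,c_n,\beta_n,Y_n$ refer to the $n$th pion. The sequences $a_n$, $\beta_n$ and $Y_n$ are nonincreasing. The density of $n$th emissions per nucleon obeys $s_1=c_1$ and $s_{n+1}=c_{n+1}K_ns_n$, and
\begin{equation}
N_{\rm em}=\sum_n a_n\av{s_n}\,,\qquad N_{\rm esc}=\sum_n a_n\av{T_ns_n}\,.
\end{equation}
If each $c_n$ is constant, then $s_n\in\mathcal D$ while $T_n$ is nondecreasing. Chebyshev's inequality gives $\av{T_ns_n}\le\av{T_n}\av{s_n}$, which proves (\ref{lower}).

For (\ref{upper}) it suffices to show that, for every $m$,
\begin{equation}
\Phi_m\equiv\sum_{n\le m}a_n\av{(1-Y_nT_n)s_n}\le0\,.
\end{equation}
By symmetry of the kernels $\Phi_m=\av{c_1f_1}$, where $f_{m+1}=0$ and
\begin{equation}
f_n=a_n(1-Y_nT_n)+K_n(c_{n+1}f_{n+1})\,.
\end{equation}

The first step removes the $r$ dependence of $c$. For a nonincreasing function $g$, let $\gamma$ be the supremum of $c$ on the set where $g>0$, or zero if that set is empty. Since $c$ is nondecreasing, $cg\le\gamma g$ everywhere. Starting from $g_{m+1}=0$, define
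\begin{equation}
g_n=a_n(1-Y_n)+K_n\left(a_nY_n+\gamma_{n+1}g_{n+1}\right),
\end{equation}
with $\gamma_n\in[0,1]$ chosen in this way from $c_n$ and $g_n$. Suppose that $g_{n+1}$ is nonincreasing and at least $a_{n+1}(1-Y_{n+1})$. Then the function in parentheses lies in $\mathcal D$, so $g_n$ is nonincreasing and at least $a_n(1-Y_n)$. The same induction gives $f_n\le g_n$. With $w_n=\gamma_1\cdots\gamma_n$, $p_0=1$ and $p_n=\av{K_n\cdots K_11}$,
\begin{equation}
\Phi_m\le\sum_{n\le m}w_na_n\left[Y_np_n-(Y_n-1)p_{n-1}\right].
\label{step}
\end{equation}

The second step removes the energy dependence. Every $p_n$ with $n\ge1$ has a nonnegative net coefficient in (\ref{step}), because $w_na_n$ and $Y_n$ are nonincreasing. Applying (\ref{compare}) to one factor at a time gives $p_n\le B_n\mu_n$, where $B_n=\beta_1\cdots\beta_n$. Using $Y_n-1=\lambda\beta_nY_n$,
\begin{equation}
\Phi_m\le\sum_{n\le m}(w_nB_nY_n)\,a_n(\mu_n-\lambda\mu_{n-1})\,.
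\label{last}
\end{equation}

Finally, $K_*$ is the average over directions $\Omega$ of operators $K_\Omega$. These act along each chord with the positive definite kernel $\frac12e^{-|u-u'|}$, where $u$ is optical depth. Hence $\mu_n=\int k^n d\nu(k)$ for a probability measure $\nu$ on $[0,1)$, and $\mu_n/\mu_{n-1}$ is nondecreasing by Cauchy--Schwarz. The terms $a_n(\mu_n-\lambda\mu_{n-1})$ therefore change sign at most once, from negative to positive. By (\ref{Fplus}) their total is zero, or negative if $F_+$ has been enlarged. All their partial sums are thus nonpositive. Since $w_nB_nY_n$ is nonnegative and nonincreasing, summation by parts in (\ref{last}) gives $\Phi_m\le0$. This proves (\ref{upper}).

To obtain (\ref{closed}), write
\begin{equation}
\mathcal N=\max_f\left[2\av{f}-\av{f,(1-K_*)f}\right].
\label{var}
\end{equation}
The maximum can only grow if it is taken separately for each direction. On a chord of length $\ell$ this is the rod problem~\cite{ANP,Zoia}, and
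\begin{equation}
(1-K_\Omega)^{-1}1=1+\tfrac12\ell+\tfrac12u(\ell-u)\,.
\end{equation}
Averaging over $u$ and over chords gives the first inequality. For the second, put $v=1/(1-k)$. Under the probability measure $k\,d\nu/\mu_1$, the mean of $v$ is $(\mathcal N-1)/\mu_1$ and the mean of $v/(1+v)$ is $(\mathcal N'-1)/\mu_1$. Jensen's inequality completes the proof.

It remains to treat $p$-wave scattering at fixed energy and constant $c$. Its angular operator $Q$ has eigenvalues $1$ and $1/5$ on the harmonics of degree $0$ and $2$, and vanishes on the rest. Since $Q$ removes odd functions of $\Omega$, the flight operator becomes $Q^{1/2}K_\Omega Q^{1/2}$, acting on functions of position and direction. It is symmetric and positive, with the same $\mu_1$. Because $Q^{1/2}$ preserves $\av{f}$ and does not increase $\av{f^2}$, the bound obtained from (\ref{var}) is unchanged. For either angular distribution, $1/F$ is the mean of the nonincreasing sequence $1-\mu_n/\mu_{n-1}$ with weights $a_nc^n\mu_{n-1}$. Raising $c$ moves weight to larger $n$, so $F$ rises from $1/\av{T}$ at $c\to0$ to $F_+$ at $c=1$.

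\section{MiniBooNE neutrino mode}

Resonant production on hydrogen and carbon supplies $15.1\%$ and $52.2\%$ of the MiniBooNE $\pi^0$ sample. The radiative branching fractions used are $0.68\%$ and $0.60\%$~\cite{MB}. With $1/S$ replaced by $F$, the ratio of photon to $\pi^0$ events is
\begin{equation}
1.5\,(0.151\times0.0068+0.522\times0.0060\,F)\,.
\label{R}
\end{equation}
Dividing by its value at $F=1.6$,
\begin{equation}
x=0.170+0.519\,F\,.
\label{x}
\end{equation}
Doubling the background requires $F=3.5$. Explaining the excess requires $F=5.8$.

For the isospin-averaged cross section take
\begin{equation}
\sigma=\frac{16\pi}{3q^2}\,\frac{\Gamma_\pi\Gamma/4}{(W-m_\Delta)^2+\Gamma^2/4}\,,
\end{equation}
where $W$ and $q$ are the $\pi N$ invariant mass and center of mass momentum, and $\Gamma=\Gamma_\pi+40\,{\rm MeV}$~\footnote{Here $\Gamma_\pi=\Gamma_0(q/q_0)^3(m_\Delta/W)(q_0^2+\kappa^2)/(q^2+\kappa^2)$, with $\Gamma_0=120$, $\kappa=200$, $q_0=229$, $m_\Delta=1232$, $m_N=939$ and $m_\pi=135$, all in MeV.}. The added width lowers the peak from $131$ to $99\,{\rm mb}$. This matches the reduction of the photoabsorption peak per nucleon, from about $0.55\,{\rm mb}$ on the proton to about $0.42\,{\rm mb}$ in nuclei~\cite{Bianchi}. Accordingly $\sigma_*=100\,{\rm mb}$.

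For a Gaussian profile, $\ell$ is uniformly distributed on $[0,\tau]$, so that
\begin{equation}
\av{T_\sigma}=\frac{{\rm Ein}\,\tau}{\tau}\,,\qquad
\mathcal N\le1+\frac{\tau_*}4+\frac{\tau_*^2}{36}\,,
\end{equation}
with ${\rm Ein}\,\tau=\int_0^\tau du\,(1-e^{-u})/u$. The radius is fixed by the $\pi\,^{12}$C reaction cross section, $\sigma_R=A\sigma\av{T_\sigma}$, which is about $420\,{\rm mb}$ near the peak~\cite{Binon}. This gives $\tau=7.35$. Omitting the struck nucleon, $\tau_*=\frac{11}{12}\times7.35=6.74$. Then $\mu_1=0.631$, $\mathcal N\le3.95$ and $\mathcal N'\le1.52$. For \emph{any} pion spectrum,
\begin{equation}
F\le3.69\,,\qquad x\le2.1\,.
\label{ceiling}
\end{equation}

\begin{table}
\caption{\label{tab:bounds}
Contribution to the bounds on $F$ from a $\pi^0$ escaping with momentum $p$. ``Elastic'' is the upper bound without energy loss. ``General'' is $Y$ from (\ref{upper}), with $\lambda=0.729$.}
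\begin{ruledtabular}
\begin{tabular}{ccccccc}
$p$ (MeV) & $\sigma$ (mb) & $\tau$ & $\beta$ & lower & elastic & general\\
\hline
125 & 15 & 1.01 & 0.435 & 1.26 & 1.28 & 1.46\\
175 & 37 & 2.49 & 0.742 & 1.64 & 1.76 & 2.18\\
225 & 75 & 5.06 & 0.953 & 2.30 & 2.83 & 3.28\\
275 & 99 & 6.67 & 1 & 2.69 & 3.65 & 3.69\\
325 & 81 & 5.46 & 1 & 2.40 & 3.02 & 3.69\\
375 & 54 & 3.64 & 1 & 1.94 & 2.20 & 3.69\\
\hline
mean & & & & 2.04 & 2.46 & 3.00\\
$x$ & & & & 1.23 & 1.45 & 1.73
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:bounds} gives the bounds as functions of momentum. As a benchmark, they are averaged over a flat spectrum between $100$ and $400\,{\rm MeV}$. This stands in for the measured spectrum~\cite{MBpi} and is not a fit to it. The result is
\begin{equation}
2.0\le F\le3.0\,,\qquad 1.2\le x\le1.7\,.
\label{window}
\end{equation}
Since $Y$ is nondecreasing, the upper limit also covers every softer spectrum. The lower limit needs $c$ independent of $r$.

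The nominal background is $251.9$ events~\cite{MB}. The range (\ref{window}) adds about $60-180$ events and leaves an excess of at least $380\pm120$. The limit (\ref{ceiling}) leaves at least $290\pm120$. Only the experimental error is shown.

The value $F=1.6$ lies below (\ref{window}), the doubling considered in \cite{Hill} lies above it, and the values of \cite{Leitner,GIR} lie inside. The $A^{1/3}$ law of \cite{Io,GIR} was proposed as the extreme of strong absorption. It is recovered here from $1/\av{T}=A\sigma/\sigma_R$ for a black nucleus, but as the \emph{lower} bound. Further absorption cannot push the ratio beyond (\ref{upper}).

\section{MiniBooNE antineutrino mode}

The limit $F\le F_+$ does not depend on the beam. The antineutrino background is $34.7$ events and the excess is $77.4\pm28.5$~\cite{MB}. Assigning the whole background to carbon, with the same nominal $S$, gives $x\le F/1.6$. At most $45$ events are then added, or $30$ for the benchmark spectrum. The remaining excess is at least $32$ or $47$ events, respectively, and is not significant by itself.

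\section{Model dependence and other uncertainties}

\begin{table}
\caption{\label{tab:inputs}
The spectrum-independent bound for other inputs, with the radius refitted to $\sigma_R=420\,{\rm mb}$. For a uniform sphere, $\av{\ell}=3\tau/4$ and $\av{\ell^2}=3\tau^2/5$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
profile & $\sigma_*$ (mb) & $\tau_*$ & $F\le$ & $x\le$\\
\hline
Gaussian & 90 & 5.65 & 3.1 & 1.8\\
Gaussian & 100 & 6.74 & 3.7 & 2.1\\
Gaussian & 110 & 7.85 & 4.3 & 2.4\\
Gaussian, free $\Delta$ & 131 & 10.3 & 6.0 & 3.3\\
uniform & 100 & 3.43 & 2.8 & 1.6
\end{tabular}
\end{ruledtabular}
\end{table}

The inputs above are rounded, and Table~\ref{tab:inputs} shows their effect. A $10\%$ change in $\sigma_*$ moves (\ref{ceiling}) by $0.3$, and a sharper surface lowers it. The bound reaches $F=5.8$ only if the resonance is essentially unbroadened, contrary to photoabsorption data. Even then, nearly every pion would have to remain at the peak and avoid absorption.

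Equation~(\ref{x}) holds the composition of the $\pi^0$ sample fixed. Suppose the carbon yield is rescaled by $\xi$, affecting a share $\phi\le0.67$ of the sample~\cite{GIR}. Then (\ref{R}) becomes $(0.00154+0.00470F\xi)/(1-\phi+\phi\xi)$, which increases with $\xi$ for $F\ge1$. The upper limits on $x$ therefore hold whenever $S\le0.625$, the case considered in \cite{Io,GIR}, although the lower limit on $x$ is then somewhat reduced. Complete survival, $\xi=1.6$, would raise the upper limits by less than $20\%$.

The value of $b$ and the selection efficiency have been taken from MiniBooNE, whose total error on (\ref{R}) is $14\%$. Re-formed resonances are lighter than primary ones and have a larger radiative fraction. Suppose their accepted photon yield per emission is $\eta b$, with $\eta\ge1$. There are at least $N_{\rm esc}$ first $\pi^0$ emissions, so $F$ in (\ref{x}) is replaced by at most $1+\eta(F-1)$. Reaching $5.8$ needs $\eta=2.4$ for $F=3.0$, or $\eta=1.8$ for $F=3.69$. If $b$ scales as the cube of the ratio of photon to pion momentum, the typical re-formed mass would have to be $1.12-1.14\,{\rm GeV}$. There $\sigma$ is below a third of its peak value.

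Several effects lie outside (i)--(iii) and are not bounded here. They include interference between flights, motion of the $\Delta$, correlations between scattering angle and energy loss, and density dependence of $\sigma$. For this reason (\ref{ceiling}) is a conditional limit and does not replace the statistical limits of \cite{uB1,uB2}, although it is numerically lower.

Photons that do not come from incoherent $\Delta$ decay must be added separately. Coherent, nonresonant and higher resonance production were estimated at $20-30\%$ of the $\Delta$ term in \cite{GIR}. Multiplying by $1.3$ would turn the two upper limits into $2.2$ and $2.7$. Two-nucleon currents~\cite{CE} and nonresonant radiative pion capture are not included.

\section{Summary}

The photon to $\pi^0$ ratio in a nucleus counts emissions per escaping pion. For the cascades (i)--(iii) it obeys the sharp upper bound (\ref{upper}), whatever the absorption strength and energy loss, and the lower bound (\ref{lower}) when absorption is uniform. For carbon, rescattering raises the $\Delta\to N\gamma$ background to $1.2-1.7$ times the MiniBooNE estimate with a benchmark spectrum, and to no more than about $2.1$ times with any spectrum. Within this framework, pion final state interactions account for part of the low-energy excess but cannot supply the factor needed to explain it.

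\begin{thebibliography}{99}
\bibitem{MB} A.~A.~Aguilar-Arevalo {\it et al.} (MiniBooNE), Phys.\ Rev.\ D {\bf 103}, 052002 (2021), arXiv:2006.16883.
\bibitem{uB1} P.~Abratenko {\it et al.} (MicroBooNE), Phys.\ Rev.\ Lett.\ {\bf 128}, 111801 (2022), arXiv:2110.00409.
\bibitem{uB2} P.~Abratenko {\it et al.} (MicroBooNE), arXiv:2502.05750.
\bibitem{Hill} R.~J.~Hill, Phys.\ Rev.\ D {\bf 84}, 017501 (2011), arXiv:1002.4215.
\bibitem{ZS} X.~Zhang and B.~D.~Serot, Phys.\ Lett.\ B {\bf 719}, 409 (2013), arXiv:1210.3610.
\bibitem{WAN} E.~Wang, L.~Alvarez-Ruso and J.~Nieves, Phys.\ Lett.\ B {\bf 740}, 16 (2015), arXiv:1407.6060.
\bibitem{Leitner} T.~Leitner, O.~Buss, U.~Mosel and L.~Alvarez-Ruso, PoS NUFACT08, 009 (2008), arXiv:0809.3986; value as quoted in \cite{GIR}.
\bibitem{Io} A.~Ioannisian, arXiv:1909.08571.
\bibitem{GIR} C.~Giunti, A.~Ioannisian and G.~Ranucci, JHEP {\bf 11}, 146 (2020), corrected version at arXiv:1912.01524.
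\bibitem{BK} V.~Brdar and J.~Kopp, Phys.\ Rev.\ D {\bf 105}, 115024 (2022), arXiv:2109.08157.
\bibitem{Jordan} C.~Jordan, Solar Phys.\ {\bf 2}, 441 (1967).
\bibitem{ANP} S.~L.~Adler, S.~Nussinov and E.~A.~Paschos, Phys.\ Rev.\ D {\bf 9}, 2125 (1974).
\bibitem{Holstein} T.~Holstein, Phys.\ Rev.\ {\bf 72}, 1212 (1947).
\bibitem{CHP} K.~M.~Case, F.~de~Hoffmann and G.~Placzek, {\it Introduction to the Theory of Neutron Diffusion} (Los Alamos, 1953).
\bibitem{Zoia} A.~Zoia, E.~Dumonteil and A.~Mazzolo, arXiv:1107.0324.
\bibitem{Bianchi} N.~Bianchi {\it et al.}, Phys.\ Rev.\ C {\bf 54}, 1688 (1996).
\bibitem{Binon} F.~Binon {\it et al.}, Nucl.\ Phys.\ B {\bf 17}, 168 (1970).
\bibitem{MBpi} A.~A.~Aguilar-Arevalo {\it et al.} (MiniBooNE), Phys.\ Rev.\ D {\bf 81}, 013005 (2010), arXiv:0911.2063.
\bibitem{CE} G.~Chanfray and M.~Ericson, Phys.\ Rev.\ C {\bf 104}, 015203 (2021).
\end{thebibliography}

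\end{document}
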